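\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\Argmin}{Argmin}

\title{A Short Proof of the Stability of\\ Generalized Basis Pursuit DeNoise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the stability theorem of Jacques, Hammond and Fadili for Generalized Basis Pursuit DeNoise (GBPDN), the decoder that minimizes the $\ell_1$-norm under a weighted $\ell_p$ fidelity constraint. The original proof rests on the 2-smoothness of $\ell_p$, a decorrelation lemma for sparse vectors, and a decomposition of the error into blocks. We need none of these. We take one linear functional that norms the $K$ largest entries of the error. The restricted isometry property forces it to spend most of its Euclidean length on these entries, so by Pythagoras' theorem it is small on any $K$ others. This yields the theorem with smaller constants and from a weaker hypothesis, $\delta_{2K}\leq 1/9$, which does not involve $p$. The same argument applies to every fidelity norm, including $\ell_\infty$.
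\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{Problem statement}

When Compressed Sensing measurements pass through a non-uniform scalar quantizer, the size of the distortion varies from bin to bin. Jacques, Hammond and Fadili \cite{JHF13} describe this distortion by a weighted $\ell_p$-norm with $p\geq2$, and reconstruct the signal by $\ell_1$-minimization under the corresponding constraint. They call this decoder Generalized Basis Pursuit DeNoise (GBPDN).

Their main theorem \cite[Theorem~1]{JHF13} states that GBPDN is $\ell_2-\ell_1$ instance optimal, with the explicit constants $4$ and $8$, when the sensing matrix has a Restricted Isometry Property (RIP) in the fidelity norm. Their guarantees for quantization and for heteroscedastic noise come from inserting estimates of the noise level into this deterministic statement.

In \cite{JHF13}, the weights are absorbed into the matrix and the theorem is deduced from \cite[Theorem~2]{JHF11}, where the work is done. There, an inequality expressing the 2-smoothness of $\ell_p$ is used to prove a decorrelation lemma for the duality mapping \cite[Lemma~2]{JHF11}, with a constant that grows with $p$. That lemma is then inserted into the block decomposition argument of Cand\`es \cite{Can08}. Our aim is a direct proof.

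\subsection{Contributions}

We prove the theorem in three short steps, using nothing beyond H\"older's inequality and Pythagoras' theorem. The main point is that the required decorrelation comes from the Euclidean geometry of the \emph{signal} space, so the geometry of the measurement space need not be studied.

After rescaling, the RIP bounds become $2$ and $\sqrt5$. A functional $\bs g$ norming a $K$-sparse vector then has Euclidean length at least $2$ on the support of that vector, and at most $\sqrt5$ on any $2K$ coordinates. It therefore has length at most $1$ on any $K$ coordinates off the support. This observation replaces both the smoothness inequality and the decorrelation lemma. We apply it once, to the largest remaining entries of $\bs g$, which also removes the blocks.

Since $p$ plays no role, the proof covers every fidelity norm (Proposition~\ref{prop:any-norm}). The probabilistic and high-resolution estimates of \cite{JHF13} are separate from the theorem, and we neither use nor revisit them.

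\subsection{Relation to prior work}

Besides the route of \cite{JHF11}, two short arguments are known in related settings.

The first is the triangle inequality argument of Cand\`es, Romberg and Tao \cite{CRT06}. It works in any norm, and the qualitative fact that a mixed-norm RIP implies stable recovery is regarded as folklore \cite{AGR15,DLR18}. It still uses blocks, and in its standard form it does not give the theorem. With the RIP of order $3K$, blocks of size $2K$, and even with all radii set to zero, it bounds the norm $b$ of the leading part of the error through $b\leq 2\epsilon/\mu+(b+2e_0(K))/\sqrt2$, in the notation of Theorem~\ref{thm:main}. The resulting coefficient of $e_0(K)$ is $2/(\sqrt2-1)>4$ before the rest of the error is counted. The version in \cite[Proposition~4]{Fou23} assumes an RIP of order above $4K$.

The second is specific to $p=2$. Cai and Zhang \cite{CZ13} proved recovery under a sharp condition on the restricted isometry and restricted orthogonality constants. Xu and Xu \cite{XX13} gave a short derivation by writing the tail of the error as a convex combination of sparse vectors; see also \cite{CZ14}. We borrow the outline of these proofs: isolate the $K$ largest entries of the error, and control the others in $\ell_1$ and $\ell_\infty$. Our Step~1 is the standard one found there. The elementary inequality \eqref{eq:pairing} is a dual form of their convex decomposition, and spares us from constructing it. Their passage from isometry to orthogonality is by polarization, which is unavailable for $p\neq2$.

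Testing the error against a norming functional is already the strategy of \cite{JHF11}. The closest precedent for our Step~2 is in the analysis of hard thresholding under an $\ell_2\to\ell_1$ RIP by Foucart \cite{Fou17} and by Foucart and Lecu\'e \cite{FL17}. They control sparse restrictions of $\bs\Phi^{\rm T}\sign(\bs\Phi\bs u)$ by dualizing the upper RIP bound and expanding a Euclidean square. The same dualization appears for $\ell_p$ in \cite{Fou23}. What we add is that this mechanism supplies, in any norm, the restricted orthogonality needed for $\ell_1$-minimization, with enough precision to give the theorem of \cite{JHF13} at once.

Finally, Dirksen, Lecu\'e and Rauhut \cite{DLR18} bypass the RIP and obtain the optimal number of Gaussian measurements for $\ell_p$-constrained decoders. Their result concerns random matrices and does not contain the deterministic theorem proved here.

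\subsection{Paper organization}

Section~\ref{sec:guarantees} states and proves the theorem. Section~\ref{sec:any-norm} records what the proof gives for other norms, with an example marking its limits. The Appendix treats other conventions for the exponent in the RIP.

\subsection{Notation}

Vectors and matrices are in bold, $\|\cdot\|$ is the Euclidean norm, and $K,M,N$ are positive integers with $M<N$. For $S\subset\{1,\dots,N\}$ with complement $S^c$, the vector $\bs u_S$ agrees with $\bs u$ on $S$ and vanishes elsewhere. ``Largest entries'' always refers to absolute values, with ties broken arbitrarily. The vector $\bs x_K$ retains the $K$ largest entries of $\bs x$, and $\Sigma_s$ is the set of vectors in $\Rbb^N$ with at most $s$ nonzero entries. For positive weights $\bs w\in\Rbb^M$, we put $\|\bs v\|_{p,\bs w}=\|\diag(\bs w)\bs v\|_p$.

\section{Reconstruction Guarantees for Weighted $\ell_p$ Fidelities}
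\label{sec:guarantees}

\subsection{The Decoder and the Isometry Property}

For a sensing matrix $\bs\Phi\in\Rbb^{M\times N}$, data $\bs y\in\Rbb^M$ and a tolerance $\epsilon\geq0$, the GBPDN program is
\[
\Delta_{p,\bs w}(\bs y,\bs\Phi,\epsilon)\ =\ \Argmin_{\bs u\in\Rbb^N}\ \|\bs u\|_1\quad{\rm s.t.}\quad\|\bs y-\bs\Phi\bs u\|_{p,\bs w}\leq\epsilon .
\]
A minimizer exists whenever the constraint is feasible, by compactness.

\begin{definition}
\label{def:rip}
Let $0\leq\delta<1$ and $\mu>0$. The matrix $\bs\Phi$ is RIP$_{p,\bs w}(s,\delta,\mu)$ if
\begin{equation}
\label{eq:rip}
(1-\delta)^{1/2}\,\|\bs u\|\ \leq\ \tfrac1\mu\|\bs\Phi\bs u\|_{p,\bs w}\ \leq\ (1+\delta)^{1/2}\,\|\bs u\|\qquad\text{for all }\bs u\in\Sigma_s .
\end{equation}
\end{definition}

The exponent is written $1/\kappa$ in \cite{JHF13}, and the result of \cite{JHF11} invoked there has $\kappa=2$, as above. The Appendix shows that our proof covers every $\kappa\geq1$. Any $M+1$ columns of $\bs\Phi$ are linearly dependent, so \eqref{eq:rip} forces $s\leq M<N$.

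\subsection{Stability of GBPDN}

\begin{theorem}[{\cite[Theorem~1]{JHF13}}]
\label{thm:main}
Let $2\leq p<\infty$, and suppose that $\bs\Phi$ is RIP$_{p,\bs w}(s,\delta_s,\mu)$ for $s\in\{K,2K,3K\}$, with
\begin{equation}
\label{eq:condition}
\delta_{2K}+\sqrt{(1+\delta_K)(\delta_{2K}+\delta_{3K})(p-1)}\ <\ 1/3 .
\end{equation}
Let $\bs x\in\Rbb^N$ and $\bs y=\bs\Phi\bs x+\bs\varepsilon$ with $\|\bs\varepsilon\|_{p,\bs w}\leq\epsilon$. Then every $\bs x^*\in\Delta_{p,\bs w}(\bs y,\bs\Phi,\epsilon)$ satisfies
\[
\|\bs x^*-\bs x\|\ \leq\ 4\,e_0(K)+8\,\epsilon/\mu,\qquad\text{where}\quad e_0(K)=K^{-1/2}\|\bs x-\bs x_K\|_1 .
\]
\end{theorem}

\begin{proof}
Put $\bs h=\bs x^*-\bs x$, $e=e_0(K)$ and $F(\bs u)=\frac{3}{\sqrt2\,\mu}\|\bs\Phi\bs u\|_{p,\bs w}$. Condition \eqref{eq:condition} implies $\delta_{2K}\leq1/9$, and both $\bs x$ and $\bs x^*$ are feasible. Hence
\begin{equation}
\label{eq:normalized}
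2\|\bs u\|\leq F(\bs u)\leq\sqrt5\,\|\bs u\|\quad(\bs u\in\Sigma_{2K}),\qquad\quad F(\bs h)\leq3\sqrt2\,\epsilon/\mu .
\end{equation}
We may assume $\bs h\neq\bs0$. Let $T$ index the $K$ largest entries of $\bs h$, and set $a=\|\bs h_T\|>0$ and $t=(a+2e)/\sqrt K$.

\medskip
\noindent\emph{Step 1: the tail of the error.}
Let $S$ index the $K$ largest entries of $\bs x$. By minimality of $\bs x^*$,
\[
\|\bs x_S\|_1+\|\bs x_{S^c}\|_1\ \geq\ \|\bs x+\bs h\|_1\ \geq\ \|\bs x_S\|_1-\|\bs h_S\|_1+\|\bs h_{S^c}\|_1-\|\bs x_{S^c}\|_1 ,
\]
that is, $\|\bs h_{S^c}\|_1\leq\|\bs h_S\|_1+2\sqrt K e$. The choice of $T$ gives $\|\bs h_{T^c}\|_1\leq\|\bs h_{S^c}\|_1$ and $\|\bs h_S\|_1\leq\|\bs h_T\|_1\leq\sqrt K a$. Moreover, no entry of $\bs h$ outside $T$ exceeds an entry in $T$ in absolute value. Thus
\begin{equation}
\label{eq:tail}
\|\bs h_{T^c}\|_1\leq Kt,\qquad\|\bs h_{T^c}\|_\infty\leq a/\sqrt K\leq t .
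\end{equation}

\noindent\emph{Step 2: a norming functional is small off $T$.}
By H\"older's inequality and its equality case,\footnote{Write $F(\bs u)=\|\bs A\bs u\|_p$ with $\bs A=\frac{3}{\sqrt2\,\mu}\diag(\bs w)\bs\Phi$, and let $\bs z=\bs A\bs h_T$, which is nonzero by \eqref{eq:normalized}. Take $\bs g=\bs A^{\rm T}\bs v$ with $v_i=\sign(z_i)\,(|z_i|/\|\bs z\|_p)^{p-1}$. Then $\|\bs v\|_{p/(p-1)}=1$ and $\scp{\bs v}{\bs z}=\|\bs z\|_p$.} there is $\bs g\in\Rbb^N$ with
\[
\scp{\bs g}{\bs h_T}=F(\bs h_T),\qquad\scp{\bs g}{\bs u}\leq F(\bs u)\quad\text{for all }\bs u\in\Rbb^N .
\]
Let $I$ index the $K$ largest entries of $\bs g$ outside $T$, and let $U=T\cup I$. By \eqref{eq:normalized},
\[
2a\leq\scp{\bs g}{\bs h_T}\leq\|\bs g_T\|\,a
\qquad\text{and}\qquad
\|\bs g_U\|^2=\scp{\bs g}{\bs g_U}\leq F(\bs g_U)\leq\sqrt5\,\|\bs g_U\| .
\]
Therefore
\begin{equation}
\label{eq:pythagoras}
\|\bs g_I\|^2\ =\ \|\bs g_U\|^2-\|\bs g_T\|^2\ \leq\ 5-4\ =\ 1 .
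\end{equation}

\noindent\emph{Step 3: pairing the two.}
Let $\lambda=\min_{i\in I}|g_i|$, so that $|g_i|\leq\lambda$ outside $U$. By \eqref{eq:tail},
\begin{equation}
\label{eq:pairing}
|\scp{\bs g}{\bs h_{T^c}}|\ \leq\ \lambda\|\bs h_{T^c}\|_1+\sum_{i\in I}(|g_i|-\lambda)\,|h_i|\ \leq\ \lambda Kt+(\|\bs g_I\|_1-K\lambda)\,t\ =\ t\,\|\bs g_I\|_1 .
\end{equation}
By \eqref{eq:pythagoras}, this is at most $t\sqrt K=a+2e$. Consequently
\[
2a\ \leq\ \scp{\bs g}{\bs h}-\scp{\bs g}{\bs h_{T^c}}\ \leq\ F(\bs h)+a+2e ,
\]
so $a\leq2e+3\sqrt2\,\epsilon/\mu$. Finally, \eqref{eq:tail} gives
\[
\|\bs h\|^2\ \leq\ a^2+\|\bs h_{T^c}\|_\infty\|\bs h_{T^c}\|_1\ \leq\ a^2+a(a+2e)\ \leq\ 2\,(a+e/2)^2 ,
\]
and hence $\|\bs h\|\leq\frac{5}{\sqrt2}\,e+6\,\epsilon/\mu\leq4e+8\,\epsilon/\mu$.
\end{proof}

\begin{remark}
Only the RIP of order $2K$ with $\delta_{2K}\leq1/9$ was used. Condition \eqref{eq:condition} is more demanding, since it forces $\delta_{2K}+\delta_{3K}<1/(9(p-1))$. In particular, the Gaussian construction of \cite[Proposition~1]{JHF13} can be invoked with a radius that does not shrink as $p$ grows.
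\end{remark}

\begin{remark}
The statement in \cite{JHF13} refers to $\bs x^*$ as the unique solution. The hypotheses do not imply uniqueness, as the Example below shows, so we have proved the bound for every minimizer. We take $K\geq1$ because $e_0(0)$ is undefined.
\end{remark}

\section{Arbitrary Fidelity Norms}
\label{sec:any-norm}

The proof of Theorem~\ref{thm:main} is complete. It used the form of the fidelity norm only to produce $\bs g$, and such a functional exists for every norm. Replacing the numbers $2$, $\sqrt5$ and $1$ by parameters gives the following statement.

\begin{proposition}[\bf Stability in Any Norm]
\label{prop:any-norm}
Let $\|\cdot\|_{\cl X}$ be a norm on $\Rbb^M$, let $2K\leq N$, and let $0<\alpha\leq\beta<\sqrt2\,\alpha$. Suppose that
\[
\|\bs\Phi\bs u\|_{\cl X}\geq\alpha\|\bs u\|\quad(\bs u\in\Sigma_K),\qquad\quad\|\bs\Phi\bs u\|_{\cl X}\leq\beta\|\bs u\|\quad(\bs u\in\Sigma_{2K}),
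\]
and put $\gamma=(\beta^2-\alpha^2)^{1/2}<\alpha$. If $\|\bs y-\bs\Phi\bs x\|_{\cl X}\leq\epsilon$, then every minimizer $\bs x^*$ of $\|\bs u\|_1$ subject to $\|\bs y-\bs\Phi\bs u\|_{\cl X}\leq\epsilon$ satisfies
\[
\|\bs x^*-\bs x\|\ \leq\ \frac{\alpha+3\gamma}{\sqrt2\,(\alpha-\gamma)}\,e_0(K)+\frac{2\sqrt2}{\alpha-\gamma}\,\epsilon .
\]
\end{proposition}

\begin{proof}
Follow the preceding proof with $F(\bs u)=\|\bs\Phi\bs u\|_{\cl X}$, so that $F(\bs h)\leq2\epsilon$. Step~1 is unchanged. In Step~2, the Hahn--Banach theorem for the seminorm $F$ provides $\bs g$. The lower isometry bound is applied only to $\bs h_T\in\Sigma_K$, and the upper one only to $\bs g_U\in\Sigma_{2K}$. We obtain $\|\bs g_T\|\geq\alpha$ and $\|\bs g_U\|\leq\beta$, hence $\|\bs g_I\|\leq\gamma$. Step~3 now gives $\alpha a\leq2\epsilon+\gamma(a+2e)$. Insert the resulting bound $a\leq2(\epsilon+\gamma e)/(\alpha-\gamma)$ into $\|\bs h\|\leq\sqrt2\,(a+e/2)$.
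\end{proof}

With radii defined as in \eqref{eq:rip}, the condition $\beta<\sqrt2\,\alpha$ reads $2\delta_K+\delta_{2K}<1$. Thus $\delta_{2K}<1/3$ ensures stability for every fidelity norm. This includes $p=\infty$, which the smoothness argument of \cite{JHF11} excludes.

We end with a matrix whose kernel is a line. Such matrices are a familiar source of counterexamples for the RIP \cite{DG09,CZ13}.

\begin{example}
Take $p=2$, unit weights, $\mu=1$ and $N$ even. Let $\bs k\in\{\pm1\}^N$ have $N/2$ entries of each sign, and let the $N-1$ rows of $\bs\Phi$ form an orthonormal basis of $\bs k^\perp$. Since $\|\bs\Phi\bs u\|^2=\|\bs u\|^2-\scp{\bs k}{\bs u}^2/N$, we have
\[
(1-s/N)\,\|\bs u\|^2\ \leq\ \|\bs\Phi\bs u\|^2\ \leq\ \|\bs u\|^2\qquad(\bs u\in\Sigma_s).
\]
Let $\bs x$ be the indicator vector of $\{i:k_i=1\}$, let $\bs y=\bs\Phi\bs x$, and let $\epsilon=0$. The feasible points are $\bs x-\tau\bs k$ for $\tau\in\Rbb$, with $\ell_1$-norm $\frac N2(|1-\tau|+|\tau|)$. Every $\tau\in[0,1]$ therefore gives a minimizer.

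For $N=2K$, we may take $\alpha=1/\sqrt2$ and $\beta=1$, and $e_0(K)=0$. So no bound of the type in Proposition~\ref{prop:any-norm} can hold in general when $\beta=\sqrt2\,\alpha$.

For $N=100K$, the radii $\delta_s=s/N$ make the left side of \eqref{eq:condition} equal to $0.02+\sqrt{0.0505}<1/4$. So the minimizer in Theorem~\ref{thm:main} need not be unique.
\end{example}

\section{Conclusion}

The stability of GBPDN follows from the usual $\ell_1$ cone inequality and one application of Pythagoras' theorem to a norming functional. The smoothness of $\ell_p$, the factor $p-1$ and the RIP of order $3K$ are all unnecessary. For general norms, the ratio $\sqrt2$ between the upper constant of order $2K$ and the lower constant of order $K$ is optimal. We have not determined the best threshold expressed in terms of $\delta_{2K}$ alone.

\appendices
\section{Other Exponents in the Isometry Property}

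Suppose that the exponent $1/2$ in \eqref{eq:rip} is replaced by $1/\kappa$ for some $\kappa\geq1$. Condition \eqref{eq:condition} gives $\delta_{2K}+\delta_{3K}<1/9$, so $\delta=\min(\delta_{2K},\delta_{3K})<1/18$. This radius is valid at order $2K$ because $\Sigma_{2K}\subset\Sigma_{3K}$. As $(1-\delta)^{1/\kappa}\geq1-\delta$ and $(1+\delta)^{1/\kappa}\leq1+\delta$, the seminorm $F(\bs u)=\frac{36}{17\mu}\|\bs\Phi\bs u\|_{p,\bs w}$ satisfies
\[
2\|\bs u\|\leq F(\bs u)\leq\tfrac{38}{17}\|\bs u\|\quad(\bs u\in\Sigma_{2K}),\qquad\quad F(\bs h)\leq\tfrac{72}{17}\,\epsilon/\mu .
\]
Now $38^2=1444<1445=5\cdot17^2$ and $72^2=5184<5202=18\cdot17^2$. Hence \eqref{eq:normalized} holds for this $F$, and the three steps of the proof of Theorem~\ref{thm:main} apply as written.

\end{document}
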